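\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\tT}{\widetilde T}
\newcommand{\tI}{\widetilde I}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\eps}{\varepsilon}
\newcommand{\oC}{\overline C}
\newcommand{\mat}[4]{\begin{pmatrix}{#1}&{#2}\\{#3}&{#4}\end{pmatrix}}

\title{A Clifford algebra proof of Ribet's lemma\\ in the residually indistinguishable case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dasgupta, Kakde, Silliman and Wang proved a version of Ribet's lemma for $\GL_2$, with local conditions, in which the two characters may be residually equal. Their proof uses integral matrix invariant theory, rational cohomology and Buchsbaum--Rim resolutions. We give a short elementary proof of the full theorem. Each required congruence follows from computing one product in a Clifford algebra in two ways.
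\end{abstract}

\section{Introduction}

Let $T\subset\tT$ be commutative Noetherian rings. Assume that $T$ is local with maximal ideal $\fm$ and that both rings are $\fm$-adically complete. Let $\tI\subset\tT$ be an ideal and put $I=\tI\cap T$. Assume that the total ring of fractions $K$ of $\tT$ is a product of local rings with principal maximal ideals. These local rings are Artinian, and their residue fields $k_i$ are the factors of the reduced quotient of $K$.

Let $G$ be a compact group, and let $\rho\colon G\to\GL_2(K)$ and $\chi,\psi\colon G\to T^\times$ be continuous homomorphisms. Let $(G_v)_{v\in S}$ be subgroups of $G$ indexed by a finite set $S=\Sigma\sqcup P$. For $v\in P$ let $H_v\subset G_v$ be a subgroup. Assume the following.
\begin{itemize}
\item[(H1)] For all $g\in G$, the polynomial $\det(Y-\rho(g))$ lies in $T[Y]$ and is congruent to $(Y-\chi(g))(Y-\psi(g))$ modulo $I$.
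\item[(H2)] The projection of $\rho$ to each $\GL_2(k_i)$ is irreducible over $k_i$.
\item[(H3)] For each $v\in S$ there is a basis of $K^2$ in which $\rho|_{G_v}=\mat{\eta_v}{0}{*}{\xi_v}$, with characters $\eta_v,\xi_v\colon G_v\to\tT^\times$.
\item[(H4)] Modulo $\tI$, we have $\xi_v\equiv\psi$ on $G_v$ for $v\in\Sigma$, and $\xi_v\equiv\chi$ on $H_v$ for $v\in P$.
\end{itemize}
If $\Sigma\ne\emptyset$, fix $v_0\in\Sigma$. Put $\Sigma'=\Sigma\setminus\{v_0\}$. For each $v\in P$ choose $\sigma_v\in G_v$, and put
\[ z_v=\xi_v(\sigma_v)-\chi(\sigma_v),\qquad z=\prod_{v\in P}z_v. \]
We write $\Fitt_j$ for the $j$th Fitting ideal over $T$.

\begin{theorem}[{\cite[Theorem 2.1]{DKSW}}]\label{main}
There exist a finitely generated $T$-module $N$, a continuous cocycle $\kappa\in Z^1(G,N(\chi\psi^{-1}))$ and elements $y_v\in N$ for $v\in\Sigma'$ such that:
\begin{enumerate}
\item[\rm(i)] $\kappa(G_{v_0})=0$ if $\Sigma\neq\emptyset$, and $\kappa(\sigma)=(\chi\psi^{-1}(\sigma)-1)y_v$ for $v\in\Sigma'$, $\sigma\in G_v$;
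\item[\rm(ii)] $N$ is generated by $\kappa(G)$ and the $y_v$;
\item[\rm(iii)] $\kappa(H_v)=0$ for $v\in P$;
\item[\rm(iv)] $z\cdot\Fitt_0(N)\subset\tI$.
\end{enumerate}
\end{theorem}

As in \cite[\S\S2.1--2.2]{DKSW}, compactness of $G$ and continuity of $\rho$ serve only to ensure that $\rho$ maps $G$ continuously into a finitely generated $T$-submodule of $M_2(K)$ with its $\fm$-adic topology.\footnote{The topology of $K$ is left implicit in \cite{DKSW}. We take the direct limit of the $\fm$-adic topologies on finitely generated $T$-submodules. A compact set lies in one such submodule. Otherwise it would contain a sequence with each term outside the span of the preceding ones. That sequence would meet every finitely generated submodule in a finite set, so it would be infinite, closed and discrete.}

\paragraph{Previous work.}
Ribet's original lemma \cite{R} concerns a discrete valuation ring and its maximal ideal. When $\chi\not\equiv\psi\pmod\fm$, the method was extended to general rings by Mazur--Wiles \cite{MW} and Wiles \cite{W}; see also Bella\"iche--Chenevier \cite{BC}. In that case Theorem~\ref{main} is essentially due to Dasgupta--Kakde \cite{DK}. Ophir--Weiss \cite{OW} treated $\chi\equiv\psi\pmod\fm$ over a discrete valuation ring.

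The general case $\chi\equiv\psi\pmod\fm$ is the main theorem of Dasgupta, Kakde, Silliman and Wang \cite{DKSW}, who used it to prove the Brumer--Stark conjecture at $2$. To prove (iv), they pass to generic matrices and apply the De Concini--Procesi theorem on matrix invariants over $\mathbf Z$. They then kill an obstruction in the rational cohomology of a Borel subgroup, using good filtrations and Koszul and Buchsbaum--Rim resolutions. Dasgupta \cite{D} gives an exposition of this method for trivial characters and no local conditions. I know of no other proof.

\paragraph{What is new.}
The module and cocycle below are those of \cite{DKSW}, reduced modulo $I$. The proof of (iv) is new, and it uses no result of \cite{DKSW} and none of the machinery just listed. Beyond basic commutative algebra, it needs only the fact that ordered monomials form a basis of a Clifford algebra. It does not distinguish between $\chi\equiv\psi$ and $\chi\not\equiv\psi\pmod\fm$, and it works in every residue characteristic. If $\Sigma=\emptyset$ and the projections of $\rho$ are absolutely irreducible, it also gives the stronger bound $z\cdot\Fitt_1(N)\subset\tI$ (Theorem~\ref{fitt1}).

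Here is the idea when $S=\emptyset$. Present the module with $n$ generators. Each relation lifts to the Clifford algebra of the quadratic form given by the $2\times2$ determinant. A product of $n$ such lifts is zero, because over $K$ it is a sum of multiples of products of $n$ vectors from an isotropic submodule of rank $n-1$. Modulo $I$, the same product is the exterior product of the $n$ relations, that is, their determinant.

\section{The module and the cocycle}\label{s:module}

Twisting by $\psi^{-1}$ changes $z$ only by a unit, so we assume $\psi=1$. If $\Sigma$ is empty, we add to it an index $v_0$ with $G_{v_0}=\{1\}$.

For $x\in M_2(K)$ let $x^*=\tr(x)-x$ be the adjugate. Then
\[ x^*x=xx^*=\det x,\qquad \det(x+y)=\det x+\det y+\tr(x^*y). \]
Let $L$ be the finitely generated $T$-module spanned by the matrices $x_g=\rho(g)-1$. Since $x_gx_h=x_{gh}-x_g-x_h$, it is closed under multiplication. By (H1), $\tr x_g\equiv\chi(g)-1$ and $\det x_g\equiv0$ modulo $I$. Hence
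\[ \tr(x_g^*x_h)=(1+\tr x_g)(1+\tr x_h)-(1+\tr x_{gh})\equiv\chi(g)\chi(h)-\chi(gh)=0\pmod I. \]
It follows that for all $x,y\in L$,
\begin{equation}\label{e:L}
\tr x\in T,\qquad x^*y\in L,\qquad \tr(x^*y)\in I,\qquad \det x\in I.
\end{equation}

Let $N_0$ be the quotient of $L\oplus\bigoplus_{v\in\Sigma'}Ty_v$ by the span of the following elements:
\begin{itemize}
\item[(a)] $x^*y$, for $x,y\in L$;
\item[(b)] $x_\sigma-\tr(x_\sigma)y_v$, for $v\in\Sigma'$ and $\sigma\in G_v$;
\item[(c)] $x_\sigma$, for $v\in P$ and $\sigma\in H_v$;
\item[(d)] $x_\sigma$, for $\sigma\in G_{v_0}$.
\end{itemize}
Put $N=N_0/IN_0$, and let $\kappa(g)$ be the class of $x_g$. The map $\kappa$ is continuous, and
\[ x_{gh}=x_g+(1+\tr x_g)x_h-x_g^*x_h \]
shows that $\kappa(gh)=\kappa(g)+\chi(g)\kappa(h)$. Properties (i)--(iii) hold by construction. Fitting ideals commute with reduction modulo $I$, so $\Fitt_j(N)\subset\Fitt_j(N_0)+I$. It remains to prove that $z\cdot\Fitt_0(N_0)\subset\tI$.

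\section{The Clifford algebra}

Let $q$ be a quadratic form on a free module $E$ of finite rank over a commutative ring. Its Clifford algebra $C=C^+\oplus C^-$ is the $\mathbf Z/2$-graded algebra generated by $E$ subject to $e^2=q(e)$ for $e\in E$. Thus $ee'+e'e=q(e+e')-q(e)-q(e')$. We use the standard \emph{basis theorem} \cite[\S9, no.~3, Th\'eor\`eme 1]{B}: if $b_1,\dots,b_s$ is a basis of $E$, then the products $b_{i_1}\cdots b_{i_k}$ with $k\ge0$ and $i_1<\dots<i_k$ form a basis of $C$. This holds for every $q$, whether or not $2$ is invertible.

Choose a free $T$-module $F$ with basis $e_1,\dots,e_n$ and a surjection $X\colon F\to L$. Extend $X$ to $E=T\eps\oplus F$ by letting $X(\eps)$ be the identity matrix. Put
\[ q(e)=\det X(e)\quad(e\in E),\qquad t(f)=\tr X(f)\quad(f\in F). \]
We have $q(a\eps+f)=a^2+a\,t(f)+q(f)$, so $q$ is $T$-valued by \eqref{e:L}. For a commutative $T$-algebra $R$, let $C_R$ be the Clifford algebra of $q$ on $E_R=E\otimes_TR$. In it,
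\begin{equation}\label{e:eps}
\eps^2=1,\qquad \eps f+f\eps=t(f)\quad(f\in F).
\end{equation}
By the basis theorem we have an injection and a surjection
\[ C_K\hookleftarrow C_{\tT}\twoheadrightarrow\oC:=C_{\tT/\tI}. \]
We write $\bar\gamma\in\oC$ for the image of $\gamma\in C_{\tT}$.

\subsection{Products over $K$}

Extend $X$ linearly to $E_K$. The block matrix $\mat{0}{X(e)^*}{X(e)}{0}$ has square $q(e)$, so these matrices define an algebra homomorphism $C_K\to M_4(K)$. (This is the classical spin representation of the determinant form.) Even elements map to block diagonal matrices. On odd elements, the lower left block is the linear map
\[ \mu\colon C_K^-\to M_2(K),\qquad f_1f_2\cdots f_{2k+1}\mapsto X(f_1)X(f_2)^*X(f_3)\cdots X(f_{2k})^*X(f_{2k+1}), \]
where $f_i\in E_K$. Let $\fa=\ker\mu$. It is stable under left and right multiplication by $C_K^+$. A product of submodules means the span of the products of their elements. With the convention $\fa^0=C_K^+$, we have $\fa^j\fa^k\subset\fa^{j+k}$ for all $j,k\ge0$.

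\begin{lemma}\label{overK}
Let $u$ be a member of a basis of $K^2$, and let $W=\{e\in E_K: X(e)u=0\}$. Then:
\begin{enumerate}
\item[\rm(1)] $\fa^{n-h}\,W^h=0$ for $0\le h\le n$;
\item[\rm(2)] $W^m\eps\subset\fa^{m-1}$ for $m\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work in one factor of $K$ at a time, so we assume $K$ is local. Changing the basis of $K^2$, we assume $u=\binom01$. Then $w\in W$ means that the second column of $X(w)$ vanishes. In particular $w^2=\det X(w)=0$, so a product of elements of $W$ is alternating in its factors.

(1) The image of $E_K\to K^2$, $e\mapsto X(e)u$, is the $K$-span of $\rho(G)u$. By (H2) and Nakayama's lemma it is all of $K^2$. Choose $f\in E_K$ with $X(f)u=\binom10$. Then $E_K=K\eps\oplus Kf\oplus W$. So $W$ is free of rank $n-1$, and $W^n=0$.

Apply the basis theorem to a basis consisting of $\eps$, $f$ and then a basis of $W$. It gives
\[ C_K^-=K\eps+Kf+C_K^+W. \]
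The map $\gamma\mapsto\mu(\gamma)u$ kills $C_K^+W$ and sends $\eps,f$ to a basis of $K^2$. Therefore $\fa\subset C_K^+W$. It follows that
\[ \fa\cdot C_K^+W^j\subset\fa W^j\subset C_K^+W^{j+1}\qquad(j\ge0), \]
and so $\fa^{n-h}W^h\subset C_K^+W^n=0$.

(2) The case $m=1$ is clear. Let $m\ge2$ and $w_1,\dots,w_m\in W$. The first columns of the $X(w_i)$ form a $2\times m$ matrix. The maximal ideal of $K$ is principal and nilpotent, so among finitely many elements of $K$ one divides all the others. Hence elementary column operations make the first $m-2$ columns of this matrix zero. The same operations on the $w_i$ change $w_1\cdots w_m$ at most by a sign. We may therefore assume that $X(w_i)=0$, and thus $w_i\in\fa$, for $i\le m-2$. Finally $w_{m-1}w_m\eps\in\fa$, because
\[ \mu(w_{m-1}w_m\eps)=X(w_{m-1})X(w_m)^*=\mat{*}{0}{*}{0}\mat{0}{0}{*}{*}=0.\qedhere \]
\end{proof}

\subsection{Products modulo $\tI$}

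By \eqref{e:L}, the form $q$ vanishes on $F\otimes_T\tT/\tI$. Hence $\oC=\Lambda\oplus\eps\Lambda$, where $\Lambda=\bigoplus_{k=0}^n\Lambda^k$ is the exterior algebra of $F\otimes_T\tT/\tI$. Let $\partial\colon\Lambda^k\to\Lambda^{k-1}$ be contraction with $t$:
\[ \partial(f_1\cdots f_k)=\sum_{i=1}^k(-1)^{i-1}t(f_i)\,f_1\cdots\widehat{f_i}\cdots f_k. \]
Then $\partial^2=0$, and repeated use of \eqref{e:eps} gives
\begin{equation}\label{e:comm}
(-1)^{k-1}\alpha\eps=\partial\alpha-\eps\alpha\qquad(\alpha\in\Lambda^k).
\end{equation}
Note that $\oC\Lambda^k=\bigoplus_{j\ge k}(\Lambda^j\oplus\eps\Lambda^j)$.

\begin{definition}
Let $\alpha\in\Lambda^k$. We call $\gamma\in C_{\tT}$ a \emph{lift} of $\alpha$ if
\[ \partial\alpha=0,\qquad \gamma\in\fa^k,\qquad \bar\gamma=\alpha+\eps\beta\ \text{ for some }\beta\in\Lambda^{k+1}. \]
\end{definition}

\begin{lemma}\label{modI}
If $\gamma$ is a lift of $\alpha\in\Lambda^k$, then for every $\omega\in\Lambda^j$,
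\[ \bar\gamma\cdot(\omega+\oC\Lambda^{j+1})\subset\alpha\omega+\oC\Lambda^{k+j+1}. \]
\end{lemma}

\begin{proof}
By \eqref{e:comm}, $\alpha\eps=\pm\eps\alpha$ and $\beta\eps=\pm(\partial\beta-\eps\beta)$ lie in $\oC\Lambda^k$. Since $\oC=\Lambda\oplus\eps\Lambda$, it follows that $\bar\gamma\oC\subset\oC\Lambda^k$. Thus $\bar\gamma\oC\Lambda^{j+1}\subset\oC\Lambda^{k+j+1}$. Also $\bar\gamma\omega-\alpha\omega=\eps\beta\omega\in\oC\Lambda^{k+j+1}$.
\end{proof}

\section{Proof of the Fitting ideal bound}\label{s:proof}

For $\sigma\in G$ choose $f_\sigma\in F$ with $X(f_\sigma)=x_\sigma$. The kernel of the surjection $F\oplus\bigoplus_{v\in\Sigma'}Ty_v\to N_0$ is spanned by the following relations:
\begin{itemize}
\item[(a)] all $d\in F$ such that $X(d)=\sum_jX(f_j)^*X(f_j')$ for some $f_j,f_j'\in F$ (this includes $\ker X\cap F$);
\item[(b)] $f_\sigma-t(f_\sigma)y_v$, for $v\in\Sigma'$ and $\sigma\in G_v$;
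\item[(c)] $f_\sigma$, for $v\in P$ and $\sigma\in H_v$;
\item[(d)] $f_\sigma$, for $v=v_0$ and $\sigma\in G_{v_0}$.
\end{itemize}
So $\Fitt_0(N_0)$ is generated by the determinants of lists of $n+|\Sigma'|$ such relations. Fix one list, with determinant $\delta$. We must show that $z\delta\in\tI$.

Let $d_1,\dots,d_r$ be the relations of type (a) in the list. Every other relation in it comes with an index $v\in S$. Let $m_v$ be the number with index $v$, and let $\omega_v\in\Lambda^{m_v}$ be the product of the corresponding $f_\sigma$. We may assume $m_v\ge1$ for $v\in\Sigma'$, since otherwise the $y_v$-column vanishes and $\delta=0$.

For $v\in\Sigma'$, the exterior product of the relations with index $v$ is $\omega_v-y_v\wedge\partial\omega_v$, and no other relation involves $y_v$. Take the exterior product of the whole list, extract the coefficient of $\bigwedge_{v\in\Sigma'}y_v$, and multiply by $z$. This gives
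\begin{equation}\label{e:det}
\pm z\delta\,e_1\cdots e_n=d_1\cdots d_r\cdot\prod_{v\in\Sigma'}\partial\omega_v\cdot\prod_{v\in P}(z_v\omega_v)\cdot\omega_{v_0}\qquad\text{in }\Lambda^n.
\end{equation}

We now lift every factor on the right except the last. For $v\in S$, let $u_v$ be the second vector of the basis in (H3), so that $G_v$ acts on $u_v$ through $\xi_v$. Let $W_v=\{e\in E_K:X(e)u_v=0\}$. For $\sigma\in G_v$ put
\[ w_{v,\sigma}=f_\sigma-(\xi_v(\sigma)-1)\eps\ \in\ W_v\cap E_{\tT}. \]
For $v\in\Sigma$, let $\Omega_v\in W_v^{m_v}\cap C_{\tT}$ be the product of the $w_{v,\sigma}$ corresponding to the factors $f_\sigma$ of $\omega_v$. By (H4), $\overline\Omega_v=\omega_v$.

\medskip\noindent\emph{The factors $d_i$.}
Let $d$ be a relation of type (a). Then $t(d)\in I$ by \eqref{e:L}, so $\partial d=0$. The element
\[ d-\eps\sum_jf_jf_j' \]
is killed by $\mu$. It is therefore a lift of $d\in\Lambda^1$.

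\medskip\noindent\emph{The factors $\partial\omega_v$, for $v\in\Sigma'$.}
The element $(-1)^{m_v-1}\Omega_v\eps$ lies in $\fa^{m_v-1}$ by Lemma~\ref{overK}(2). By \eqref{e:comm} it reduces to $\partial\omega_v-\eps\omega_v$. Since $\partial^2=0$, it is a lift of $\partial\omega_v$.

\medskip\noindent\emph{The factors $z_v\omega_v$, for $v\in P$.}
Write $m=m_v$ and $\omega_v=f_{\tau_1}\cdots f_{\tau_m}$ with $\tau_i\in H_v$, and put $\tau_0=\sigma_v$. For $0\le i\le m$ set
\[ f_i=f_{\tau_i},\qquad w_i=w_{v,\tau_i},\qquad a_i=\xi_v(\tau_i)-1,\qquad b_i=\eta_v(\tau_i)-1. \]
Then $a_i+b_i=t(f_i)\equiv\chi(\tau_i)-1$, so $b_i\equiv\chi(\tau_i)-\xi_v(\tau_i)\pmod{\tI}$. Thus $b_0\equiv-z_v$, and $b_i\equiv0$ for $i\ge1$ by (H4). For $i\ge1$, (H3) and \eqref{e:L} now give
\[ -z_v\,t(f_i)\equiv b_0a_i\equiv b_0a_i+a_0b_i=\tr(x_{\tau_0}^*x_{\tau_i})\equiv0\pmod{\tI}. \]
Hence $\partial(z_v\omega_v)=0$. By \eqref{e:eps} we have $\eps(f_i-b_i\eps)\eps=a_i\eps-f_i=-w_i$, and so
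\[ (-1)^{m+1}w_0w_1\cdots w_m\eps=\eps(f_0-b_0\eps)(f_1-b_1\eps)\cdots(f_m-b_m\eps). \]
The left side lies in $\fa^m$ by Lemma~\ref{overK}(2). The right side reduces to
\[ \eps(f_0+z_v\eps)\omega_v=z_v\omega_v+\eps f_0\omega_v. \]
So this element is a lift of $z_v\omega_v$. The argument includes the case $m=0$, where $\omega_v=1$.

\medskip\noindent\emph{Conclusion.}
Let $\Gamma\in C_{\tT}$ be the product of these lifts, in the order of \eqref{e:det}, multiplied on the right by $\Omega_{v_0}$. Put $h=m_{v_0}$. The degrees of the factors in \eqref{e:det} add up to $n$, so $\Gamma\in\fa^{n-h}W_{v_0}^h$. By Lemma~\ref{overK}(1), $\Gamma=0$ in $C_K$, and hence in $C_{\tT}$.

On the other hand, start from $\overline\Omega_{v_0}=\omega_{v_0}$ and apply Lemma~\ref{modI} to each lift in turn, from right to left. This shows that $\overline\Gamma$ equals the right side of \eqref{e:det} modulo $\oC\Lambda^{n+1}=0$. Therefore $z\delta\,e_1\cdots e_n=0$ in $\Lambda^n$, which means $z\delta\in\tI$. This proves Theorem~\ref{main}.\qed

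\section{Two consequences}

We first deduce the form of the theorem stated in the introduction of \cite{DKSW}. A cohomology class is called \emph{surjective} if the values of every cocycle representing it generate the coefficient module.

\begin{corollary}[{\cite[Theorem 1.1]{DKSW}}]
Let $T$ be a complete reduced Noetherian local ring with total ring of fractions $K$, and let $I\subset T$ be an ideal. Let $G,\rho,\chi,\psi$ be as in the introduction, satisfying {\rm(H1)} and {\rm(H2)}. Then there exist a finitely generated $T$-module $N$ with $\Fitt_0(N)\subset I$ and a surjective continuous class in $H^1(G,N(\chi\psi^{-1}))$.
\end{corollary}

\begin{proof}
If $I=T$, take $N=0$. Otherwise we apply Theorem~\ref{main} with $\tT=T$, noting that $K$ is a product of fields.

If $\chi\equiv\psi\pmod\fm$, take $S=\emptyset$. Coboundaries have values in $\fm N$, so the class of $\kappa$ is surjective by (ii) and Nakayama's lemma.

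Otherwise, as in \cite{MW}, choose $\tau\in G$ with $\chi(\tau)\not\equiv\psi(\tau)\pmod\fm$. By Hensel's lemma, $\rho(\tau)$ is conjugate over $K$ to $\diag(\eta,\xi)$, where $\eta,\xi\in T^\times$ are congruent modulo $\fm$ to $\chi(\tau),\psi(\tau)$ respectively. By (H1), $(\xi-\chi(\tau))(\xi-\psi(\tau))\in I$. The first factor is a unit, so $\xi\equiv\psi(\tau)\pmod I$. Take $S=\Sigma=\{v_0\}$ and $G_{v_0}=\langle\tau\rangle$, so that $\kappa(\tau)=0$. If $\kappa'=\kappa+(\chi\psi^{-1}-1)y$ with $y\in N$, then $\kappa'(\tau)$ is a unit multiple of $y$. So the span of $\kappa'(G)$ contains $y$, hence contains $\kappa(G)$, and equals $N$.
\end{proof}

Since $\Fitt_0\subset\Fitt_1$, the next result strengthens (iv) under its additional hypotheses.

\begin{theorem}\label{fitt1}
In Theorem~\ref{main}, suppose that $\Sigma=\emptyset$ and that $\rho$ is absolutely irreducible over each $k_i$. Then the module $N$ of \S\ref{s:module} satisfies $z\cdot\Fitt_1(N)\subset\tI$.
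\end{theorem}

\begin{proof}
By Burnside's theorem and Nakayama's lemma, $X\colon E_K\to M_2(K)$ is surjective. Write $\eps=w+w'$ with $X(w)=\diag(1,0)$ and $X(w')=\diag(0,1)$. Lemma~\ref{overK}(1) with $h=1$, applied to the two standard basis vectors, gives $\fa^{n-1}w=\fa^{n-1}w'=0$. Since $\eps$ is a unit, $\fa^{n-1}=0$.

The relations of $N_0$ are now spanned by those of types (a) and (c). Let $\theta\in\Lambda^{n-1}$ be the exterior product of $n-1$ of them. In the notation of \S\ref{s:proof}, we have $\pm z\theta=d_1\cdots d_r\prod_{v\in P}(z_v\omega_v)$. The product of the lifts of these factors lies in $\fa^{n-1}=0$. By Lemma~\ref{modI}, it follows that $z\theta\in\Lambda^{n-1}\cap\oC\Lambda^n=0$. The coordinates of the elements $\theta$ are the images of the minors that generate $\Fitt_1(N_0)$. Hence $z\cdot\Fitt_1(N_0)\subset\tI$, and the same holds for $N$.
\end{proof}

\begin{thebibliography}{DKSW}

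\bibitem[BC]{BC} J.~Bella\"iche and G.~Chenevier, \emph{Families of Galois representations and Selmer groups}, Ast\'erisque 324 (2009).

\bibitem[B]{B} N.~Bourbaki, \emph{Alg\`ebre, Chapitre 9: Formes sesquilin\'eaires et formes quadratiques}, Hermann, Paris, 1959.

\bibitem[D]{D} S.~Dasgupta, \emph{On constructing extensions of residually isomorphic characters}, Springer Proc. Math. Stat. 527 (2026), 75--99; arXiv:2310.16631.

\bibitem[DK]{DK} S.~Dasgupta and M.~Kakde, \emph{On the Brumer--Stark conjecture}, Ann. of Math. (2) 197 (2023), 289--388.

\bibitem[DKSW]{DKSW} S.~Dasgupta, M.~Kakde, J.~Silliman and J.~Wang, \emph{The residually indistinguishable case of Ribet's method for $\GL_2$}, arXiv:2310.16396 (2023).

\bibitem[MW]{MW} B.~Mazur and A.~Wiles, \emph{Class fields of abelian extensions of $\mathbf Q$}, Invent. Math. 76 (1984), 179--330.

\bibitem[OW]{OW} A.~Ophir and A.~Weiss, \emph{On Ribet's lemma for $\GL_2$ modulo prime powers}, arXiv:2111.01559 (2021).

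\bibitem[R]{R} K.~Ribet, \emph{A modular construction of unramified $p$-extensions of $\mathbf Q(\mu_p)$}, Invent. Math. 34 (1976), 151--162.

\bibitem[W]{W} A.~Wiles, \emph{The Iwasawa conjecture for totally real fields}, Ann. of Math. (2) 131 (1990), 493--540.

\end{thebibliography}

\end{document}
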